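\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand\cG{\mathcal G}\newcommand\cH{\mathcal H}\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}\newcommand\cS{\mathcal S}\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}\newcommand\cB{\mathcal B}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\Aff{\mathbb A}
\newcommand\bK{\mathbf K}\newcommand\bB{\mathbf B}\newcommand\Rt{\widetilde R}
\newcommand\GL{\mathrm{GL}}\newcommand\g{_{\mathbf g}}
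\DeclareMathOperator{\spec}{Spec}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\step}[1]{\smallskip\textit{#1.}\;}

\title{The geometric K-theory of stacks with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Sala, L. Schadeck and A. Vistoli decomposed the rational K-theory of a separated quotient stack with finite stabilizers. For tame stacks they identified the geometric part with the K-theory of the moduli space. We remove the quotient and tameness hypotheses, compute all the summands, and determine which primes have to be inverted. In particular we prove the conjecture of Vezzosi and Vistoli, with coefficients in $\ZZ[1/N]$, for linearly reductive groups acting with finite inertia. It fails if either hypothesis is dropped.
\end{abstract}

\section*{Introduction}

G. Vezzosi and A. Vistoli \cite{VV} studied an affine algebraic group $G$ acting with finite stabilizers on a regular separated noetherian algebraic space $X$ over a field. Call a group scheme \emph{dual cyclic} if it is isomorphic to some $\mu_r$, and let $N$ be the least common multiple of the orders of the dual cyclic subgroups of the geometric stabilizers. They defined a ring $K_*(X,G)_{\rm geom}$ by inverting the virtual representations whose rank is a power of $N$. Under some technical hypotheses, they expressed $K_*(X,G)[1/N]$ through the geometric K-theory of the fixed loci. Their Conjecture 5.8 predicts an isomorphism
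\[
K_*(X/G)[1/N]\simeq K_*(X,G)_{\rm geom}
\]
when the quotient $X/G$ is regular.

F. Sala, L. Schadeck and A. Vistoli \cite{SSV} considered a separated quotient stack $\cX$ over an excellent base. They split the rational K-theory of coherent sheaves into intrinsic summands $K'_*(\cX)_{(\mu_r)}$. The summand with $r=1$ is the \emph{geometric part} $K'_*(\cX)\g$. For tame $\cX$ they showed that it is the rational K-theory of the moduli space.

\medskip
In this paper $\cX$ is any noetherian algebraic stack with separated diagonal and finite stabilizers. Let $\cI_r\cX$ be its cyclotomic inertia stack, which classifies objects together with an embedding of $\mu_r$ into their automorphism group. With coefficients in $\Lambda=\ZZ[1/N]$ we prove (Theorem~\ref{thm:dec}) that
\[
K'_*(\cX)=\prod_{r\mid N}K'_*(\cX)_{(\mu_r)},\qquad
K'_*(\cX)_{(\mu_r)}\simeq\bigl(K'_*(\cI_r\cX)\g\otimes\Lambda[\zeta_r]\bigr)^{(\ZZ/r)^\times}.
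\]
Suppose moreover that $\cX$ has finite inertia and is of finite type over a noetherian base, with moduli space $M$. Enlarge $\Lambda$ by inverting the orders of the stabilizers; this changes nothing when $\cX$ is tame. Then (Theorem~\ref{thm:mod} and Corollary~\ref{cor:all})
\[
K'_*(\cX)\g\simeq K'_*(M),\qquad
K'_*(\cX)\simeq\prod_{r\mid N}\bigl(K'_*(M_r)\otimes\Lambda[\zeta_r]\bigr)^{(\ZZ/r)^\times},
\]
where $M_r$ is the moduli space of $\cI_r\cX$. The conjecture of Vezzosi and Vistoli follows for linearly reductive groups acting with finite inertia (Corollary~\ref{cor:VV}). Three examples show that the coefficient rings cannot be made smaller in general, and that the conjecture needs both hypotheses.

Formulas of this shape go back to Vistoli \cite{Vi} for finite groups. To\"en \cite{To} proved them rationally for separated Deligne--Mumford stacks of finite type over a regular base, with \'etale K-theory in place of the geometric part. Krishna and Sreedhar \cite{KS} treated complex quotient stacks with complex coefficients. The cyclotomic inertia of \cite{AGV} was brought into the subject in the theses of Schadeck \cite{Sc} and Sala \cite{Sa}. They obtain rational Riemann--Roch isomorphisms for quotient stacks such that $\cI_r\cX\to\cX$ is finite. In general this map is not even quasi-finite, as the Frobenius kernel of $\mathrm{SL}_2$ shows.

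So there are two missing pushforwards: along $\cX\to M$, which has infinite cohomological dimension in the wild case, and along $\cI_r\cX\to\cX$. We obtain the first from a canonical idempotent in the K-theory of \emph{compact} complexes. We obtain the second from sheaves with proper support on a smooth cover with diagonalizable stabilizers. The use of finite flat covers is taken from \cite{SSV}, the reduction to tori from \cite{Th,VV}, and the twisting of weights by roots of unity from \cite{To}.

\subsection*{Conventions and notations}

A \emph{stack} is a noetherian algebraic stack with separated diagonal and finite stabilizers. The orders of its stabilizers, as group schemes, are bounded. We fix an integer $N\ge1$ and a subring $\Lambda\subseteq\QQ$ containing $1/N$. We only consider stacks in which every dual cyclic subgroup of a geometric stabilizer has order dividing $N$. \emph{All K-theory has coefficients in $\Lambda$.}

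We say that $\cX$ \emph{has invertible orders} if the order of each stabilizer is a unit of $\Lambda$. This passes to the source of a representable morphism. It is automatic if $\Lambda=\QQ$. It is also automatic if the stabilizers are linearly reductive, because over an algebraically closed field such a group contains $\mu_\ell$ for each prime $\ell$ dividing its order.

For a finite diagonalizable group $D$ of invertible order we have $R(D):=\Lambda[\widehat D]=\prod_\sigma\Rt(\sigma)$. Here $\sigma$ runs over the dual cyclic subgroups of $D$, and $\Rt(\mu_r)=\Lambda[\zeta_r]$ is the cyclotomic factor of $R(\mu_r)=\Lambda[t]/(t^r-1)$. We write $1_\sigma$ for the unit of $\Rt(\sigma)$, and set $A_r=\Aut(\mu_r)=(\ZZ/r)^\times$.

We denote by $\bK'(\cX)$ the K-theory spectrum of coherent sheaves, or equivalently of bounded coherent complexes. It is a module over the ring spectrum $\bK(\cX)$ of perfect complexes. Limits of spectra are homotopy limits. We use localization, nil-invariance, continuity and homotopy invariance for $\bK'$ (see \cite{Th,Kh}), and the following three facts.

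\step{D\'evissage} A map of $K'$-theories over $\cX$ that is compatible with localization sequences and with restriction is an isomorphism if it is one over every residual gerbe of $\cX$. This follows by noetherian induction, since the generic gerbe of an integral stack is the limit of its nonempty open substacks.

\step{Neighbourhoods} A \emph{neighbourhood} of $x\in|\cX|$ is a representable separated \'etale map $\cH\to\cX$ of finite type that is an isomorphism over the residual gerbe of $x$. A \emph{stratification} is a chain of open substacks $\emptyset=\cU_0\subseteq\dots\subseteq\cU_n=\cX$, and its strata are the stacks $(\cU_i\smallsetminus\cU_{i-1})_{\rm red}$. Suppose that a neighbourhood of every point is given. Spreading out from generic points, we find a stratification such that over each stratum one of these neighbourhoods is an isomorphism.

\step{Compact complexes} Let $K^c_*(\cX)$ be the nonconnective K-theory of the compact objects of $D_{\rm qc}(\cX)$. These form a tensor ideal among the perfect complexes, and they are all the perfect complexes if $\cX$ is tame. They are preserved by representable pullback and by finite flat pushforward \cite[\S4]{HR}. Thus $K_0^c(\cX)$ is a non-unital $K_0(\cX)$-algebra, with a map to $K_0(\cX)$.

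By \cite[Theorem A and \S4]{HR}, the complexes supported on a given closed subset are generated by compact objects of $D_{\rm qc}(\cX)$. Let $\cU\subseteq\cX$ be open, and let $\cH\to\cX$ be representable, \'etale, and an isomorphism over the reduced complement of $\cU$. As in \cite{TT}, Thomason's localization theorem and \'etale excision give a $K_0(\cX)$-linear exact sequence
\begin{equation}\label{MV}\tag{MV}
K_1^c(\cU\times_\cX\cH)\xrightarrow{\partial}K_0^c(\cX)\to K_0^c(\cU)\oplus K_0^c(\cH)\to K_0^c(\cU\times_\cX\cH).
\end{equation}
By linearity, the image of $\partial$ has square zero. Induction along a stratification then gives the familiar fact that on a noetherian algebraic space every class of rank zero in $K_0$ is nilpotent.

\section{The geometric idempotent of a stack}

In this section all stacks have invertible orders.

\begin{definition}
A class $\gamma\in K_0^c(\cX)$ is \emph{schematic} if, for every representable $g\colon\cY\to\cX$ and every $\alpha\in K_0(\cY)$ of rank zero, we have $\alpha^m g^*\gamma=0$ in $K_0^c(\cY)$ for some $m$.
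\end{definition}

The schematic classes form a $K_0(\cX)$-submodule, and they are stable under representable pullback.

\begin{proposition}\label{prop:e}
There is a unique schematic idempotent $e=e_\cX\in K_0^c(\cX)$ of rank $1$. For representable $g\colon\cY\to\cX$ we have $g^*e_\cX=e_\cY$.
\end{proposition}

We call $e$ the \emph{geometric idempotent}. To construct it we need local finite flat covers of controlled degree.

\begin{lemma}\label{lem:index}
Let $\cG$ be a gerbe over a field $k$, with stabilizers of order $n$. If $\ell\nmid n$ is a prime, then $\cG$ has an object over a finite extension of $k$ of degree prime to $\ell$.
\end{lemma}

\begin{proof}
If the characteristic of $k$ divides $n$, it differs from $\ell$, and we may replace $k$ by its perfect closure. Otherwise the stabilizers are \'etale. In both cases $\cG$ has exactly one isomorphism class of objects over the separable closure. So there are a finite Galois extension $L/k$ and an object $x\in\cG(L)$ isomorphic to all its conjugates.

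The pairs $(g,\,g^*x\simeq x)$ form an extension of $\mathrm{Gal}(L/k)$ by $\Aut(x)(L)$, a group of order dividing $n$. An $\ell$-Sylow subgroup of this extension maps isomorphically onto an $\ell$-Sylow subgroup $S$ of $\mathrm{Gal}(L/k)$. It therefore descends $x$ to $L^S$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every point $x$ of $\cX$ has a neighbourhood $\cH$ with finitely many finite flat maps $q_i\colon V_i\to\cH$ from quasi-affine schemes, whose degrees $d_i$ are constant, positive, and generate the unit ideal of $\Lambda$.
\end{lemma}

\begin{proof}
We follow the construction of Keel and Mori \cite{KM}, keeping track of degrees. Let $\cG$ be the residual gerbe of $x$, with residue field $k$ and stabilizers of order $n$. Take an object of $\cG$ over a finite extension $L/k$. By \cite[Th\'eor\`eme 6.3]{LM} it lifts to an affine scheme $W$ smooth over $\cX$. Its image $w$ is a closed point of the regular scheme $W_\cG=W\times_\cX\cG$, and $k\subseteq k(w)\subseteq L$.

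The local ring of $W_\cG$ at $w$ is a quotient of that of $W$. Lift a regular system of parameters to functions near $w$, and let $V$ be their zero scheme. Maps from fields to $\cG$ are flat, so these functions form a regular sequence on the fibres of $W\to\cX$ at the points above $w$. By the slicing criterion, $V\to\cX$ is flat at $w$; it is also quasi-finite there. After shrinking, $V$ is affine, $V\to\cX$ is flat and quasi-finite, and $V_\cG=\spec k(w)$. The latter is finite flat over $\cG$ of degree $d=n[k(w):k]$. The map $V\to\cX$ is separated because the diagonal of $\cX$ is.

Let $\cH\to\cX$ classify the open and closed subspaces of $V$ that are finite of degree $d$ over the base. It is open in the relative Hilbert space, hence representable, separated and of finite type. It is \'etale, since open subspaces lift uniquely along nilpotent thickenings. It is an isomorphism over $\cG$. The universal subspace is finite flat of degree $d$ over $\cH$. It is also \'etale and separated over $V$, hence quasi-affine.

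By Lemma~\ref{lem:index}, we can make $d$ prime to any given prime that is not a unit of $\Lambda$. So finitely many choices of $L$ give degrees generating the unit ideal, and we take the fibre product of the corresponding neighbourhoods.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:e}]
If $e$ and $e'$ are two such idempotents, then $e(1-e')=e(1-e')^m=0$. By symmetry $e=ee'=e'$. This proves uniqueness, and with it the compatibility with pullback.

For existence it is enough to find a schematic class $\gamma$ of rank $1$. Indeed $(1-\gamma)^m\gamma=0$ for some $m\geq 1$. Then $e=\gamma\sum_{i<m}(1-\gamma)^i$ is schematic of rank $1$, and $e(1-e)=e(1-\gamma)^m=0$.

If $q\colon V\to\cH$ is finite flat and $V$ is a scheme, then $[q_*\cO_V]$ is schematic. This follows from base change, the projection formula, and nilpotence on algebraic spaces. So on a neighbourhood as in Lemma~\ref{lem:cover} we may take $\gamma=\sum\lambda_i[q_{i*}\cO_{V_i}]$, with $\sum\lambda_id_i=1$.

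By induction along a stratification, we may now assume that we are in the situation of \eqref{MV} and that $e_\cU$ and $e_\cH$ exist. They agree on $\cU\times_\cX\cH$ by uniqueness, so they come from some $\delta\in K_0^c(\cX)$. Let $g$ and $\alpha$ be as in the definition. For large $m$, the class $\alpha^mg^*\delta$ vanishes over $\cU$ and over $\cH$. By \eqref{MV} for $\cY$, its square is zero. Hence $\gamma=\delta^2$ is schematic of rank $1$.
\end{proof}

For a gerbe $\cG$ over a field we can be explicit. By Lemma~\ref{lem:index} there are finite maps $q_i\colon\spec L_i\to\cG$ of degrees $d_i$, and $\lambda_i\in\Lambda$ with $\sum\lambda_id_i=1$. The projection formula and uniqueness give
\begin{equation}\label{eq:gerbe}
e=\sum_i\lambda_i[q_{i*}\cO],\qquad \alpha e=\rk(\alpha)\,e\quad\text{for all }\alpha\in K_0(\cG).
\end{equation}
For example, $e=\frac1r\sum_a t^a$ on $\cB\mu_r$ over a field.

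\section{The intrinsic decomposition of the K-theory of a stack}

We no longer assume that $\cX$ has invertible orders. The letters $r$ and $s$ denote divisors of $N$.

Let $\cI_r\cX$ be the stack of pairs $(x,\phi)$, where $x$ is an object of $\cX$ and $\phi\colon\mu_r\to\Aut(x)$ is a monomorphism. The projection $f\colon\cI_r\cX\to\cX$ is representable, separated and of finite type, since $\cI_r\cX$ is locally closed in the Weil restriction of the quasi-affine inertia group along $\mu_r$. The group $A_r$ acts on $\cI_r\cX$ over $\cX$. The construction is functorial for representable morphisms and preserves their fibre products.

A geometric point $\spec\Omega\to\cI_r\cX$ gives a representable map $\cB_\Omega\mu_r\to\cX$. The \emph{trace} of $\alpha\in K_0(\cX)$ at this point is its image under $K_0(\cX)\to R(\mu_r)\to\Lambda[\zeta_r]$. Following \cite{SSV}, let $\Sigma_r\subseteq K_0(\cX)$ be the set of classes all of whose traces on $\cI_r\cX$ are units. We call $\beta_r\in K_0(\cX)$ a \emph{separating class} if its traces are $1$ on $\cI_r\cX$ and $0$ on $\cI_s\cX$ for $s\ne r$. Both notions are stable under representable pullback.

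A vector bundle is \emph{faithful} if the stabilizers act faithfully on its fibres. Every quotient of an algebraic space by a flat linear group has one.

\begin{lemma}\label{lem:sep}
Separating classes exist if $\cX$ has a faithful vector bundle, or if it has invertible orders.
\end{lemma}

\begin{proof}
It suffices to find, for each $k\mid N$, a class $b_k$ whose trace on $\cI_s\cX$ is $1$ if $s\mid k$ and $0$ otherwise. M\"obius inversion then gives $\beta_r=\sum_{k\mid r}\mu(r/k)\,b_k$.

Given a faithful bundle of rank $n$, apply to it the symmetric function
\begin{equation}\label{eq:b}
b_k=N^{-n}\prod_{i=1}^n\bigl(1+x_i^k+x_i^{2k}+\dots+x_i^{(N-1)k}\bigr).
\end{equation}
At a point of $\cI_s\cX$ the $x_i$ become roots of unity generating $\langle\zeta_s\rangle$, so the traces are as required.

In the second case write $e=[P]/d$, with $P$ perfect and $d$ an integer invertible in $\Lambda$. After an even shift, $P$ has no cohomology in positive degrees. Its derived exterior powers are perfect and commute with pullback, and the series $\sum_i[L\!\bigwedge^i\!P]z^i$ is multiplicative in exact triangles \cite[I.4, V.4]{Il}. Let $b_k$ be $1/d$ times the $k$-th Newton polynomial in the classes $[L\!\bigwedge^i\!P]$. Its pullback to $\cB_\Omega\mu_s$ is the $k$-th Adams operation applied to $e$, namely $\frac1s\sum_at^{ak}$. This has the required trace.
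\end{proof}

Call a stack \emph{toral} if it has finite inertia and a representable map to $\cB T$, for a split torus $T$ over $\ZZ$. A toral stack has invertible orders and a faithful bundle. A stack that is representable and separated over a toral stack is toral.

A \emph{toral cover} of $\cX$ is a smooth, separated, representable map of finite type $\cY\to\cX$ from a toral stack, with the following property. Over each stratum $\cS$ of some stratification, $\cY\times_\cX\cS$ contains an open substack obtained from $\cS$ by a tower of nonempty projective bundles and torsors under vector bundles. We write $\cY_n$ for the $(n+1)$-fold fibre power of $\cY$ over $\cX$; it is toral. We regard $\cY_\bullet$ as a semi-simplicial stack, so that all its structure maps are smooth.

Here is the main example. Let $\cH\to\cX$ be \'etale, separated, representable and of finite type, with a section over each stratum of a stratification. Suppose that $\cH$ has finite inertia and a faithful bundle $E$. Let $\cY\to\cH$ classify the decompositions of $E$ as an ordered sum of line bundles. It is a tower of torsors under vector bundles over the flag bundle of $E$, and the line bundles give a representable map to $\cB T$. So $\cY\to\cX$ is a toral cover. We call such covers \emph{standard}.

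\begin{lemma}\label{lem:std}
Every stack has a standard cover. If $\cY\to\cX$ is standard, then $\cI_r\cY\to\cI_r\cX$ is a toral cover, with fibre powers $\cI_r\cY_n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} with $\Lambda=\QQ$, and let $\cH$ be the disjoint union of finitely many of the resulting neighbourhoods, one for each stratum. It has a finite flat cover $q\colon V\to\cH$ by a separated scheme. Then $V\times_\cH V\to V\times V$ is finite, so $\cH$ has finite inertia. The stabilizers act freely on the fibres of $q$, so $q_*\cO_V$ is faithful.

For the second claim, $\cI_r\cH$ is open and closed in $\cI_r\cX\times_\cX\cH$. A section $\cS\to\cH$ induces a section over $\cI_r\cS=\cI_r\cX\times_\cX\cS$. On $\cI_r\cH$ the bundle $E$ is the sum of its weight bundles $E_a$, and $\cI_r\cY$ classifies the decompositions of $E$ into $\mu_r$-stable lines. Over each connected component, it is thus a nonempty disjoint union of copies of the space of decompositions of all the $E_a$.
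\end{proof}

\begin{lemma}\label{lem:desc}
Let $\cY\to\cX$ be a toral cover, and let $\cZ\to\cX$ be representable. Then
\[
\bK'(\cZ)\simeq\lim_n\bK'(\cZ\times_\cX\cY_n).
\]
If $\cZ$ maps to a stratum, then $K'_*(\cZ)\to K'_*(\cZ\times_\cX\cY)$ is injective.
\end{lemma}

\begin{proof}
Both sides have localization sequences, so we may assume that $\cZ$ maps to a stratum. For $\cZ'$ smooth over $\cZ$, define $h\colon K'_*(\cZ'\times_\cX\cY)\to K'_*(\cZ')$ as follows. First restrict to the open tower. Then go down the tower, by pushforward along the projective bundles and by the inverse of pullback along the torsors.

The map $h$ is a left inverse of pullback, and it commutes with flat base change. Applied to the first factor of each $\cY_n$, it is therefore a contracting homotopy of the complex
\[
0\to K'_*(\cZ)\to K'_*(\cZ\times_\cX\cY_0)\to K'_*(\cZ\times_\cX\cY_1)\to\cdots.
\]
So the Bousfield--Kan spectral sequence of the limit is concentrated on one line at $E_2$, and the lemma follows.
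\end{proof}

By the lemma, the ring spectrum $\bB=\lim_n\bK(\cY_n)$ acts on all the spectra $\bK'(\cZ)$, compatibly with flat pullback and proper representable pushforward. We need three properties of the ring $B=\pi_0\bB$.
\begin{enumerate}
\item[(B1)] The geometric idempotents of the $\cY_n$ define an idempotent $e\in B$. Indeed they are compatible, so inverting $e_{\cY_n}$ and $1-e_{\cY_n}$ splits the diagram $\bK(\cY_\bullet)$ as a product.
\item[(B2)] The kernel of $B\to K_0(\cY)$ lies in the Jacobson radical. Indeed an element mapping to $1$ acts invertibly on each $\bK(\cY_n)$, hence on the limit.
\item[(B3)] If $\cZ\to\cX$ lifts to $\cY$, then $B$ acts on $K'_*(\cZ)$ through $B\to K_0(\cY)\to K_0(\cZ)$. To see this, pull back along the section $\cZ\to\cZ\times_\cX\cY$, which is a regular immersion. The map $B\to K_0(\cZ)$ does not depend on the lift, because two lifts give a map to $\cY_1$.
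\end{enumerate}

\begin{definition}
Choose a toral cover $\cY\to\cX$. The \emph{$\mu_r$-part} of the K-theory of $\cX$ is
\[
K'_*(\cX)_{(\mu_r)}=\pi_*\lim_n\Sigma_r^{-1}\bK'(\cY_n),
\]
where $\Sigma_r$ is taken in $K_0(\cY_n)$. The \emph{geometric part} is $K'_*(\cX)\g=K'_*(\cX)_{(\mu_1)}$.
\end{definition}

On a toral stack we have $e\in\Sigma_1$, and every class of invertible rank acts invertibly on $eK'_*$. Hence $K'_*(\cX)\g=eK'_*(\cX)$, with $e\in B$. If $\cX$ has invertible orders, this $e$ is the image of $e_\cX$.

\begin{theorem}\label{thm:dec}
Let $\cX$ be a noetherian algebraic stack with separated diagonal and finite stabilizers. Suppose that the orders of the dual cyclic subgroups of its geometric stabilizers divide $N$, and that $1/N\in\Lambda$.
\begin{enumerate}
\item[\upshape(1)] The $\mu_r$-parts do not depend on the cover, and $K'_*(\cX)=\prod_{r\mid N}K'_*(\cX)_{(\mu_r)}$.
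\item[\upshape(2)] There are canonical isomorphisms
\[
K'_*(\cX)_{(\mu_r)}\simeq\bigl(K'_*(\cI_r\cX)\g\otimes\Lambda[\zeta_r]\bigr)^{A_r}.
\]
\item[\upshape(3)] If $\cX$ has a faithful bundle or invertible orders, and $\beta_r$ is a separating class, then
\[
K'_*(\cX)_{(\mu_r)}=\Sigma_r^{-1}K'_*(\cX)=K'_*(\cX)[\beta_r^{-1}].
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:compare}
For a quotient stack and $\Lambda=\QQ$, this is the decomposition of \cite{SSV}. In the setting of \cite{VV}, with $\Lambda=\ZZ[1/N]$, we have $K'_*([X/G])\g=K_*(X,G)_{\rm geom}$.
\end{corollary}

Indeed, the multiplicative systems used in those papers map into $\Sigma_r$. Up to powers of $N$, they contain the separating classes obtained from \eqref{eq:b}.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The extension $\Lambda\subseteq\Lambda[\zeta_r]$ is \'etale and Galois with group $A_r$, so it has an element of trace $1$. Hence a $\Lambda[\zeta_r]$-module with a semilinear $A_r$-action has no higher $A_r$-homology or cohomology, and the norm identifies its coinvariants with its invariants. We use this in Steps 3 and 6.

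\step{Step 1: the weights of the geometric idempotent}
Fix a standard cover $\cY\to\cX$, and let $B$ be the ring attached to the toral cover $\cI_r\cY\to\cI_r\cX$. Complexes on $\cI_r\cX$ and on the $\cI_r\cY_n$ split into weight spaces for the tautological central subgroup $\mu_r$ of the inertia. So $B$ is a $\ZZ/r$-graded ring, and $K'_*(\cI_r\cX)$ is a graded $B$-module. Write $e=\sum_ae_a$ in $B$. Restricting to $\cB_\Omega\mu_r$, we see that the image of $e_a$ in $K_0(\cI_r\cY)$ has rank $1/r$.

Adjoin for a moment a primitive $r$-th root of unity $\omega$ to $\Lambda$. The maps $\theta_j(\alpha)=\sum_a\omega^{ja}\alpha_a$ are ring automorphisms, so the $\theta_j(e)$ are idempotents. For $j\neq0$ in $\ZZ/r$, the image of $\theta_j(e)$ on $\cI_r\cY$ has rank zero. Since the geometric idempotent is schematic, the image of $e\,\theta_j(e)$ is nilpotent, hence zero. By (B2), the idempotent $e\,\theta_j(e)$ lies in the Jacobson radical of $B\otimes\Lambda[\omega]$, so it is zero. Applying the $\theta_i$, we find that the $\theta_j(e)$ are pairwise orthogonal.

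Since $re_a=\sum_j\omega^{-ja}\theta_j(e)$, it follows that
\[
\chi\colon R(\mu_r)\to B,\qquad t^a\mapsto re_a,
\]
is a non-unital homomorphism of graded algebras. It is $A_r$-equivariant. Put $v=\chi(1_{\mu_r})$, an $A_r$-invariant idempotent.

The summand $Q=\chi(1)K'_*(\cI_r\cX)$ is a graded module over the group ring $R(\mu_r)$, so $Q=Q_0\otimes R(\mu_r)$. Now $e=\chi(\frac1r\sum_a t^a)$ cuts out $Q_0\otimes\Lambda$, while $v$ cuts out $Q_0\otimes\Lambda[\zeta_r]$. We obtain an $A_r$-equivariant isomorphism
\begin{equation}\label{eq:twist}
vK'_*(\cI_r\cX)\simeq K'_*(\cI_r\cX)\g\otimes\Lambda[\zeta_r].
\end{equation}
If $\cX$ is toral, the same argument defines $\chi$ and $v$ in $K_0(\cI_r\cX)$, compatibly with representable maps of toral stacks.

\step{Step 2: the case of a toral gerbe}
Let $\cG$ be a toral gerbe over a field $k$. Its inertia is $D\times\cG$ for a finite diagonalizable subgroup $D\subseteq T$. Each character of $D$ extends to $T$, so it is the weight of a line bundle, and the sheaves of weight zero come from $k$. Hence every coherent sheaf is a sum of line bundles, $K_0(\cG)=R(D)$, and $K'_*(\cG)=K_*(k)\otimes R(D)$. By \eqref{eq:gerbe}, $e$ is the average of all the characters.

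The stack $\cI_r\cG$ consists of one copy of $\cG$ for each embedding $\phi\colon\mu_r\to D$. Let $\sigma$ be the image of $\phi$. On this copy, $\chi(t^a)$ is the average of the characters restricting to $t^a$. Its component in $\Rt(\sigma')$ is the image of $t^a$ if $\sigma'\subseteq\sigma$, and zero otherwise. Therefore
\begin{equation}\label{eq:v}
v=1_\sigma\in R(D).
\end{equation}
The group $A_r$ permutes the embeddings with image $\sigma$ simply transitively. So $f_*$ identifies $(vK'_*(\cI_r\cG))_{A_r}$ with $\prod_{|\sigma|=r}K_*(k)\otimes\Rt(\sigma)$. On this summand $\Sigma_r$ acts invertibly, and $\beta_s$ acts as zero for $s\ne r$.

\step{Step 3: the case of a toral stack}
Let $\cZ$ be toral. Its inertia is finite, hence closed in $T\times\cZ$. So $\cI_r\cZ$ is a disjoint union of closed substacks of $\cZ$, one for each embedding $\mu_r\to T$, and $f$ is finite. By d\'evissage and Step 2,
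\[
f_*\colon\prod_r\bigl(vK'_*(\cI_r\cZ)\bigr)_{A_r}\longrightarrow K'_*(\cZ)
\]
is an isomorphism of $K_0(\cZ)$-modules. For the same reason, $\Sigma_r$ acts invertibly on the $r$-th factor, and inverting $\beta_r$ kills the other factors. So the $r$-th factor is $\Sigma_r^{-1}K'_*(\cZ)=K'_*(\cZ)[\beta_r^{-1}]$.

\step{Step 4: proof of {\upshape(1)} and {\upshape(3)}}
Let $\cY\to\cX$ be any toral cover. By Step 3 we have $\bK'(\cY_n)\simeq\prod_r\Sigma_r^{-1}\bK'(\cY_n)$, naturally in $n$. Lemma~\ref{lem:desc} gives the decomposition of $K'_*(\cX)$. Two covers both map to their disjoint union, and restriction respects the factors. So the decomposition does not depend on the cover.

For a locally closed $\cZ\subseteq\cX$, Step 3 shows that the factors of $\bK'(\cZ\times_\cX\cY_n)$ can be obtained by inverting classes from $\cY_n$. Hence the decomposition is compatible with localization sequences.

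The set $\Sigma_r\subseteq K_0(\cX)$ acts invertibly on $K'_*(\cX)_{(\mu_r)}$, since it does so on each term of the limit. To prove (3), it remains to see that inverting $\beta_r$ kills $K'_*(\cX)_{(\mu_s)}$ for $s\ne r$. By localization we may assume that $\cX$ is a single stratum. Then this group embeds in $K'_*(\cY)_{(\mu_s)}$ by Lemma~\ref{lem:desc}, and Step 3 applies.

\step{Step 5: concentration}
Return to the standard cover and the idempotent $v\in B$ of Step 1. Set $\cW_n=\cI_r\cX\times_\cX\cY_n$. The map $\cI_r\cY_n\to\cW_n$ is a finite monomorphism, hence a closed immersion. We claim that $vK'_*(\cG)=0$ for every residual gerbe $\cG$ of $\cW_n$ outside $\cI_r\cY_n$.

Any map from a toral gerbe to $\cI_r\cX$ lifts to $\cI_r\cY$. Indeed it lies over a stratum, so it lifts to $\cI_r\cH$, and the weight bundles $E_a$ split into line bundles by Step 2. Since $\cG$ is toral, (B3) shows that $v$ acts on $K'_*(\cG)$ through a class in $K_0(\cG)=R(D)$. This class can be computed on $\cB_\Omega D$, for a geometric point $\spec\Omega\to\cG$.

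Such a point consists of a point $y$ of $\cY_n$, with image $x$ in $\cX$, and an embedding $\phi\colon\mu_r\to\Aut(x)$ whose image $\sigma$ is not contained in $\Aut(y)$. The group $D$ is the centralizer of $\sigma$ in $\Aut(y)$. So $D'=D\cdot\sigma\subseteq\Aut(x)$ is diagonalizable, and our map factors as
\[
\cB_\Omega D\to\cB_\Omega D'\to\cI_r\cX.
\]
A lift of the second arrow to $\cI_r\cY$ is representable and carries $\phi$ to the tautological $\mu_r$. It therefore preserves $e$ and the weights. By \eqref{eq:v}, $v$ pulls back to $1_\sigma\in R(D')$. This restricts to zero in $R(D)$ because $\sigma\not\subseteq D$, which proves the claim.

By d\'evissage and localization, pushforward gives an equivalence $v\bK'(\cI_r\cY_n)\simeq v\bK'(\cZ)$ for every closed substack $\cZ\subseteq\cW_n$ containing $\cI_r\cY_n$. By (B3), the operator $v$ on the source is the one used in Step 3.

\step{Step 6: proof of {\upshape(2)}}
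Let $\bK^{\rm pr}(\cW_n)$ be the K-theory of the bounded coherent complexes on $\cW_n$ whose support is proper over $\cY_n$. It is the filtered colimit of the spectra
\[
\bK'(\cZ)=\operatorname{fib}\bigl(\bK'(\cW_n)\to\bK'(\cW_n\smallsetminus\cZ)\bigr),
\]
where $\cZ\supseteq\cI_r\cY_n$ is closed and proper over $\cY_n$. In particular it is a $\bB$-module, naturally in $n$. By Step 5, both maps
\[
v\bK'(\cI_r\cY_n)\to v\bK^{\rm pr}(\cW_n)\to v\bK'(\cW_n)
\]
are equivalences. The pushforward $\bK^{\rm pr}(\cW_n)\to\bK'(\cY_n)$ is $A_r$-invariant, and it is natural in $n$ by flat base change. We get maps, natural in $n$,
\[
\bigl(v\bK'(\cW_n)\bigr)^{hA_r}\xleftarrow{\ \rm norm\ }\bigl(v\bK'(\cW_n)\bigr)_{hA_r}
\longleftarrow\bigl(v\bK^{\rm pr}(\cW_n)\bigr)_{hA_r}\longrightarrow\Sigma_r^{-1}\bK'(\cY_n).
\]
By the observation at the start of the proof, the homotopy groups of these fixed points and orbits are the invariants and coinvariants, and the norm is an equivalence. The middle map is an equivalence by the above, and so is the last one by Step 3.

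Now take the limit over $n$, and apply Lemma~\ref{lem:desc} to $\cI_r\cX\to\cX$. We obtain
\[
\bigl(vK'_*(\cI_r\cX)\bigr)^{A_r}\simeq K'_*(\cX)_{(\mu_r)},
\]
and \eqref{eq:twist} gives the isomorphism in (2). The disjoint union of two standard covers is standard, and the whole construction for it maps to the construction for each of them. So the isomorphism does not depend on the cover.
\end{proof}

\begin{remark}
If $f\colon\cI_r\cX\to\cX$ is finite, then $\bK^{\rm pr}=\bK'$, and the isomorphism of Step 6 sends the norm of $\xi$ to the $\mu_r$-part of $f_*\xi$. We do not know whether $K'_*(\cX)_{(\mu_r)}=\Sigma_r^{-1}K'_*(\cX)$ when $\cX$ has neither a faithful bundle nor invertible orders.
\end{remark}

\section{The geometric K-theory and the moduli space}

Let $\cX$ have finite inertia and be of finite type over a noetherian algebraic space. Then it has a noetherian moduli space $\pi\colon\cX\to M$, and $\pi$ is proper. \'Etale locally on $M$, the stack $\cX$ has a finite flat cover by an affine scheme finite over $M$ \cite{KM,Ry}. For a noetherian tame stack the finite type hypothesis is automatic, with $M$ as the base (\cite[Theorem 4.16]{Al}, \cite[Theorem A.1]{AHR}).

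\begin{theorem}\label{thm:mod}
Let $\cX$ be a stack with finite inertia, of finite type over a noetherian algebraic space. If the orders of the stabilizers are invertible in $\Lambda$, there is a canonical isomorphism
\[
\tau\colon K'_*(\cX)\g\xrightarrow{\ \sim\ }K'_*(M).
\]
If $\cX$ is tame, $\tau$ is the pushforward $\pi_*$.
\end{theorem}

The hypotheses pass to $\cI_r\cX$. Writing $M_r$ for its moduli space, we deduce the following from Theorem~\ref{thm:dec}.

\begin{corollary}\label{cor:all}
Under the same hypotheses, $K'_*(\cX)\simeq\prod_{r\mid N}\bigl(K'_*(M_r)\otimes\Lambda[\zeta_r]\bigr)^{A_r}$.
\end{corollary}

\begin{corollary}\label{cor:VV}
If moreover $\cX$ and $M$ are regular, then $y\mapsto e\,\pi^*y$ is a ring isomorphism $K_*(M)\simeq K'_*(\cX)\g$.

In particular, let a linearly reductive group $G$ over a field act with finite inertia, for example properly, on a regular separated noetherian algebraic space $X$. If $X/G$ is regular, then pullback gives a ring isomorphism $K_*(X/G)[1/N]\simeq K_*(X,G)_{\rm geom}$.
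\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
\step{Step 1: construction of $\tau$}
Let $P$ be a compact complex on $\cX$. We claim that $F\mapsto R\pi_*(P\otimes F)$ preserves bounded coherent complexes. This is \'etale local on $M$, so let $q\colon V\to\cX$ be a finite flat cover with $V$ affine and finite over $M$. The compact object $q_*\cO_V$ generates $D_{\rm qc}(\cX)$, so $P$ lies in the thick subcategory it generates. For $P=q_*\cO_V$ the functor is $(\pi q)_*q^*$, and the claim follows.

By additivity we get a pairing $K_0^c(\cX)\otimes K'_*(\cX)\to K'_*(M)$. Let $\tau$ be the pairing with $e$. Explicitly, if $e=[P]/d$, then
\[
\tau(\xi)=\tfrac1d\,R\pi_*(P\otimes\xi).
\]
Since $e^2=e$, we have $\tau(\xi)=\tau(e\xi)$. In the tame case $\tau(\xi)=\pi_*(e\xi)$.

Restricting $P$, we define $\tau$ over every locally closed subspace and every point of $M$. These maps are compatible with localization sequences, by the projection formula and flat base change.

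\step{Step 2: the case of a gerbe}
Let $c\colon\cG\to\spec k$ be a gerbe with stabilizers of order $n$. Take $q_i\colon V_i=\spec L_i\to\cG$ and $\lambda_i$ as in \eqref{eq:gerbe}, and put $\iota_i=cq_i$. Then $d_i=n[L_i:k]$, and
\[
e=\sum_i\lambda_i\,q_{i*}q_i^*,\qquad\tau=\sum_i\lambda_i\,\iota_{i*}q_i^*
\]
as operators. In particular $n\,\tau c^*=1$.

The map $h\colon V_j\times_\cG V_i\to V_j\times_kV_i$ is finite flat of degree $n$ over an artinian scheme, so $h_*h^*=n$. Let $p_1$ and $p_2$ be the projections of $V_j\times_\cG V_i$. By base change, and because $q_ip_2\simeq q_jp_1$,
\[
n\,\iota_j^*\iota_{i*}q_i^*=p_{1*}p_2^*q_i^*=p_{1*}p_1^*q_j^*=d_i\,q_j^*.
\]
Summing over $i$ with weights $\lambda_i$ gives $n\,q_j^*c^*\tau=q_j^*$. Applying $\lambda_jq_{j*}$ and summing over $j$ gives $n\,e\,c^*\tau=e$. So $n\tau$ and $e\,c^*$ are inverse isomorphisms between $K'_*(\cG)\g$ and $K_*(k)$.

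\step{Step 3: the general case}
By d\'evissage on $M$, it suffices to treat the fibre $\cX_m$ over a point $m\in M$. Its reduction $\cG$ is a gerbe over a finite purely inseparable extension $k$ of $k(m)$. Let $\nu\colon\spec k\to\spec k(m)$ be the projection. Under the identification $K'_*(\cX_m)=K'_*(\cG)$, the map $\tau$ is the isomorphism of Step 2 followed by $\nu_*$.

If the characteristic of $k$ divides the order of some stabilizer, then $[k:k(m)]$ is a unit of $\Lambda$. Both $\nu_*\nu^*$ and $\nu^*\nu_*$ are multiplication by this degree, the latter because the bimodule $k\otimes_{k(m)}k$ has a filtration with quotients $k$. So $\nu_*$ is an isomorphism.

Otherwise, $m$ lies in the open subspace on which the orders of all the stabilizers are invertible functions. Over it $\cX$ is tame, so $\pi_*$ is exact and $\Gamma(\cX_m,\cO)=k(m)$ \cite[Theorem 3.2 and Corollary 3.3]{AOV}. By exactness $k(m)$ surjects onto $\Gamma(\cG,\cO)=k$, and $\nu$ itself is an isomorphism.
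\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:VV}]
Here $K_*=K'_*$ for both $\cX$ and $M$, and the projection formula gives $\tau(e\,\pi^*y)=\tau(1)\,y$. Over a generic point $m$ of $M$, the fibre $\cX_m$ is reduced and has moduli space $\spec k(m)$, so it is a gerbe over $k(m)$. By Step 2, $\tau(1)$ has rank $1/n$ at $m$. Thus $\tau(1)\in K_0(M)$ has invertible rank, so it is a unit, and the first claim follows.

In the second claim the stack $[X/G]$ is tame, so it has invertible orders for $\Lambda=\ZZ[1/N]$. We conclude by Corollary~\ref{cor:compare}.
\end{proof}

We end by showing that the hypotheses are needed.

\begin{example}[The primes dividing $N$]
Let $\cX=\cB\mu_\ell$ over a field, with $\ell$ prime, and take coefficients in $\ZZ_{(\ell)}$. The ring $K_0(\cX)=\ZZ_{(\ell)}[t]/(t^\ell-1)$ is local, and $\Sigma_1$ and $\Sigma_\ell$ both consist of units. So there is no decomposition, and $\Sigma_1^{-1}K'_0(\cX)$ has rank $\ell$ rather than $1$.
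\end{example}

\begin{example}[The wild primes]
Over a field of characteristic $p>0$, let $\ZZ/p$ act on $\mathbb P^1$ by translation. Let $X$ be the complement of the orbit of $0$, and $\cX=[X/(\ZZ/p)]$. Then $N=1$ and $M\simeq\Aff^1$.

The projective bundle formula gives $K_0([\mathbb P^1/(\ZZ/p)])=\ZZ[h]/(h^2)$, with $h=1-[\cO(-1)]$. The removed orbit is free and is cut out by an invariant section of $\cO(p)$, so its class is $ph$. For $\Lambda=\ZZ$ we get
\[
K'_0(\cX)\g=K'_0(\cX)=\ZZ\oplus\ZZ/p,\qquad K'_0(M)=\ZZ.
\]
So inverting $N$ is not enough in Theorem~\ref{thm:mod}, and the conjecture fails without linear reductivity.
\end{example}

\begin{example}[Finite inertia]
We construct a smooth separated complex algebraic space $X$, with an action of $\GL_8$ whose stabilizers are finite $2$-groups, with the following properties. The stack $[X/\GL_8]$ has a coarse moduli space $M\simeq\Aff^2$, but $K_*(M)[1/2]\to K_*(X,\GL_8)_{\rm geom}$ is not an isomorphism.

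Let $S_4$ act on $U=\Aff^2$ through the reflection representation of its quotient $S_3$. Let $a,b$ be the basic homogeneous invariants, and $M=\spec\mathbb C[a,b]$. The stabilizers $H_1,H_2\subseteq S_4$ of the letters $1$ and $2$ both surject onto $S_3$. Consider the open subgroupoid
\[
\Gamma=\{(h,u)\in S_4\times U:\ h\in H_1\text{ if }a(u)=0,\ \ h\in H_2\text{ if }b(u)=0\},
\]
and set $\cX=[U/\Gamma]$. The map $\pi\colon\cX\to M$ is flat and bijective on geometric points. The stabilizers have order dividing $8$ away from the origin, and the stabilizer of the origin is $H_1\cap H_2=\ZZ/2$.

View $h$ as a permutation matrix, and put $g_1=\operatorname{diag}(a,1,1,1)$ and $g_2=\operatorname{diag}(1,b,1,1)$. The cocycle $g_1^{-1}hg_1\oplus g_2^{-1}hg_2$ is regular on $\Gamma$ and determines $h$. It has $a^{-1}$ as an entry if $h\notin H_1$, and $b^{-1}$ if $h\notin H_2$. So it defines a closed immersion $\Gamma\to U\times\GL_8$. The corresponding frame bundle $X$ is therefore a smooth separated algebraic space, and $\cX=[X/\GL_8]$.

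To see that $M$ is the coarse moduli space, let $\varphi\colon U\to Y$ be a $\Gamma$-invariant map to an algebraic space. It is $S_3$-invariant away from the origin. On the henselization of $U$ at the origin, lift $\varphi$ to a map $\varphi'$ into an affine \'etale chart of $Y$. Let $\rho\in S_3$ be a reflection. The maps $\varphi'$ and $\varphi'\rho$ lift the same map on the punctured henselization, which is connected, and they agree along the mirror of $\rho$. So they agree there, and hence on the whole henselization. Thus $\varphi$ is $S_3$-invariant, and factors uniquely through $M$.

Finally take $\Lambda=\ZZ[1/2]$. For $m\in M$, the reduction of $\cX_m$ is a gerbe $c\colon\cG\to\spec k(m)$. Filter $\cO_{\cX_m}$ by the powers of its nilradical. By \eqref{eq:gerbe}, the pullback $K_*(k(m))\to K'_*(\cX_m)\g$ is the isomorphism $e\,c^*$ multiplied by the multiplicity of the fibre of $U\to M$. This multiplicity is $1$ or $2$ for $m\ne0$, and $6$ for $m=0$.

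By d\'evissage, $e\,\pi^*$ is an isomorphism over $M\smallsetminus\{0\}$. If it were one over $M$, the five lemma would make multiplication by $6$ bijective on $K_0(\mathbb C)=\ZZ[1/2]$, which it is not.
\end{example}

\end{document}
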